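\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sv}{\mathsf v}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
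\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\title[The volume exponent in a correlated Poissonian potential]{The volume exponent of Brownian motion in a Poissonian potential with long range correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Brownian motion conditioned to cross a Poissonian field of soft traps whose radii have a power tail. Lacoin proved a lower bound $\bar\xi$ on the point-to-plane volume exponent, and an upper bound which matches it only for special parameters. We show that there is an absolute constant $\xi_\star<3/4$ such that the volume exponent is at most $\max(\bar\xi,\xi_\star)$. This holds in every dimension $d\ge2$, for all parameters for which the potential is finite, and for both the point-to-plane and the point-to-point model. Whenever $\bar\xi\ge\xi_\star$, the exponent of both models exists and equals $\bar\xi$.
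\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a random non-negative function on $\R^d$, $d\ge 2$, and let $\lambda>0$. We kill a Brownian motion at rate $\lambda+V$ and condition it to reach a target at distance $L$. The target is a hyperplane (point-to-plane model) or a unit ball (point-to-point model). The trajectory is expected to stray from the straight line by about $L^\xi$, and $\xi$ is called the volume exponent.

\medskip

For Poissonian traps of bounded radius \cite{Sz}, W\"uthrich \cite{W1,W2} proved that $\xi\le 3/4$ in every dimension and that $\xi\ge3/5$ in the plane, where the conjectured value is $2/3$. The number $3/4$ comes from a square-root bound on the fluctuations of the free energy. For rotationally invariant first-passage percolation with finite range of dependence, the square-root bound was recently improved by a power, by Basu, Sidoravicius and Sly \cite{BSS} in the plane and by Armstrong and Bou-Rabee \cite{AB} in every dimension.

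\medskip

Lacoin \cite{L1,L2} introduced a version of the model in which the radius of a trap exceeds $r$ with probability $r^{-\alpha}$, and a trap of radius $r$ has height $r^{-\gamma}$. In \cite{L1} he obtained a lower bound $\bar\xi$ for the point-to-plane exponent, which can be arbitrarily close to $1$. In \cite{L2} he obtained an upper bound, and deduced that $\xi=\bar\xi$ when $\gamma=\alpha-d\le1/3$. We know of no later improvement of these bounds.

\medskip

We prove that $\bar\xi$ is the true exponent, for both models, as soon as it is at least an absolute constant $\xi_\star<3/4$. For all other parameters we prove that $\xi\le\xi_\star$.

\medskip

The value $\bar\xi$ has a simple heuristic meaning. A segment of length $L$ meets about $Lh^{d-1-\alpha}$ traps of radius of order $h$, and each of them costs $h^{1-\gamma}$. The width $h=L^{\bar\xi}$ is the largest one for which such traps are present and the fluctuation of their total cost pays for a detour, which costs $h^2/L$. Concentration of the free energy alone does not give the matching upper bound, for two reasons. If $\gamma>\alpha-d$, traps much wider than $h$ can create larger fluctuations, and one must show that they affect all competing trajectories almost equally. If $\gamma<\alpha-d$, a large trap costs less than $h^{1-\gamma}$, because trajectories go around it.

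\section{Model and results}

Let $\go=\{(\go_i,r_i)\}$ be a Poisson point process on $\R^d\times[1,\infty)$ with intensity $\dd x\otimes\alpha r^{-\alpha-1}\dd r$, and law $\bbP$. The closed ball $B(\go_i,r_i)$ is called a trap, and
\[
V(x)=V^\go(x):=\sum_i r_i^{-\gamma}\ind_{\{|x-\go_i|\le r_i\}} .
\]
We assume only that $d\ge2$, that $\lambda,\alpha,\gamma>0$, and that $\alpha+\gamma>d$. The last condition is necessary for $V$ to be finite.

Let $\bP_x$ be the law of a Brownian motion $(B_t)$ started from $x$, and let $T_A$ be the hitting time of $A$. Write $B(y)=B(y,1)$ and $\cH_t=\{x: x_1=t\}$. The two models are the probability measures
\[
\dd\mu^\go_L:=\frac1{Z_L^\go}\,e^{-\int_0^T(\lambda+V(B_t))\dd t}\,\ind_{\{T<\infty\}}\dd\bP_0,\qquad T=T_{\cH_L}\quad\text{or}\quad T=T_{B(Le_1)} .
\]
By isotropy the direction $e_1$ is no restriction. Let $\cC(H)$ be the closed $H$-neighborhood of the segment $[0,Le_1]$, and let $\cA_L^\xi$ be the event that $B_t\in\cC(L^\xi)$ for all $t\le T$. For each model set
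\[
\xi_0:=\sup\{\xi: \bbE\mu_L^\go(\cA_L^\xi)\to0\},\qquad \xi_1:=\inf\{\xi: \bbE\mu_L^\go(\cA_L^\xi)\to1\},
\]
so that $\xi_0\le\xi_1$. Put $a:=\alpha-d$, $\theta:=a+2\gamma>0$, and
\[
\bar\xi:=\frac1{1+a}\quad\text{if }\gamma\le a,\qquad\qquad \bar\xi:=\frac3{3+\theta}\quad\text{if }\gamma\ge a .
\]
By \cite[Theorem 2.1]{L1}, $\xi_0\ge\max(\bar\xi,1/2)$ for the point-to-plane model. The main result of \cite{L2} is that, if $a>0$, both models satisfy
\begin{equation}\label{old}
\xi_1\le\max\Big(\frac34,\ \frac1{1+a},\ \min\Big(\frac1{1+\gamma},\frac{2+d}{2\alpha}\Big)\Big).
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $\xi_\star<3/4$ such that, for all $d,\lambda,\alpha,\gamma$ as above and for both models,
\[
\lim_{L\to\infty}\bbE\big[\mu_L^\go(\cA_L^\xi)\big]=1\qquad\text{for every }\xi>\max(\bar\xi,\xi_\star).
\]
\end{theorem}

\begin{theorem}\label{exact}
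If $\bar\xi\ge\xi_\star$, and in particular if $\bar\xi\ge3/4$, then $\xi_0=\xi_1=\bar\xi$ for both models.
\end{theorem}

The bound \eqref{old}, as stated in \cite{L2}, equals $\bar\xi$ when $\gamma=a\le1/3$, and when $d\ge3$ and $\gamma<a\le1/3$. In every other case Theorem \ref{main} is strictly stronger, and it also covers $a\le0$. For the point-to-point model, Theorem \ref{exact} includes the lower bound $\xi_0\ge\bar\xi$, which was left open in \cite{L1,L2}.

\begin{rem}\rm
We do not determine the exponent when $\bar\xi<\xi_\star$, and our $\xi_\star$ is very close to $3/4$. It is $(1+\chi_\star)/2$, where $\chi_\star$ is the exponent in Proposition \ref{directed}, a statement about a directed model with finite range of dependence. If that proposition holds with any other exponent in $[1/3,1/2)$, then so do both theorems, with the corresponding $\xi_\star$.
\end{rem}

The proof distinguishes three regimes:
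\[
\text{(I) }\ \gamma\ge a,\ \theta\le1;\qquad\quad\text{(II) }\ \gamma<a;\qquad\quad\text{(III) }\ \gamma\ge a,\ \theta>1 .
\]
It is organized as follows.
\begin{itemize}
\item In Section \ref{smod} we pass to bounded potentials and state the key estimate, Proposition \ref{key}.
\item In Section \ref{srefl} we prove it in regime (I), by reflecting the large traps independently in a hyperplane.
\item In Section \ref{sdir} we prove a power improvement of the square-root bound for a directed model.
\item In Section \ref{smulti} we prove the key estimate in regimes (II) and (III), by alternately adding larger traps and applying Section \ref{sdir}.
\item In Section \ref{svol} we deduce the two theorems.
\end{itemize}

\begin{rem}\rm
Comparing the cost of a detour with a fluctuation bound is the scheme of \cite{W1,L2}. The idea of iterating a constant gain over the Efron--Stein inequality on slabs is due to \cite{BSS}. It is also used in \cite{AB}, together with the averaging over translations of \cite{BKS}. Section \ref{sdir} follows this idea and also uses translations, but obtains the gain differently, from a supremum over boundary conditions, an entropy bound and the van den Berg--Kesten--Reimer inequality. Its tilting step is classical for directed polymers, see \cite{Me}. We control means by near-additivity, as in \cite{HN}. Our lower bound uses the comparison of tubes and the addition of traps of \cite{L1}.
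\end{rem}

\section{Modification of the potential}\label{smod}

Throughout, $L$ is large and $\Lambda:=\log L$. Nothing changes if $\Lambda$ is a larger fixed multiple of $\log L$, which we use once in Section \ref{slow}. The constants $c,C>0$ do not depend on $L$.

A \emph{potential} is a measurable function $U:\R^d\to[0,\Lambda]$. The \emph{weight} of a set of trajectories from $x$, stopped at a time $T$, is the integral of $e^{-\int_0^T(\lambda+U(B_t))\dd t}$ over that set under $\bP_x$. Let $e^{-F^U(x,y)}$ be the total weight for $T=T_{B(y)}$. Let $m^U_{x,y}(A)$ be the expected time spent in $A$ before $T_{B(y)}$ under the normalized weight. Note that $F^U$ increases with $U$.

We write $F$ when $U=V\wedge\Lambda$. We write $F^D$ when $U=V\wedge\Lambda$ on the set $D$ and $U=\Lambda$ elsewhere, and $F^{[H]}:=F^{\cC(H)}$. The next three lemmas are proved in the appendix.

\begin{lemma}\label{basic}
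With probability tending to one, $V\le\Lambda$ on $B(0,L^2)$. For all potentials $U,U'$:
\begin{enumerate}
\item[(a)] $F^U(x,y)\ge c|x-y|-C$, and the trajectories leaving $B(x,R)$ have weight at most $Ce^{-cR}$;
\item[(b)] $|F^U(x,y)-F^U(x',y')|\le C\Lambda(1+|x-x'|+|y-y'|)$;
\item[(c)] $F^U(x,z)\le F^U(x,y)+F^U(y,z)+C\Lambda$;
\item[(d)] $F^{U'}(x,y)-F^U(x,y)\le\int(U'-U)\dd m^U_{x,y}$, and $m^U_{x,y}(A)\le C\Lambda(1+\min(\diam A,|x-y|))$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cut}
Let $T$ be a stopping time, $U,U_1,\dots,U_k$ potentials and $\cS\subset(\R^d)^k$. Let $\mathcal B$ be an event for trajectories from $x_0$. Suppose that on $\mathcal B$ there are times $0=t_0\le\dots\le t_k\le T<\infty$, not necessarily stopping times, such that $(B_{t_1},\dots,B_{t_k})\in\cS$ and $U(B_t)\ge U_j(B_t)$ for $t\in[t_{j-1},t_j]$. Then the weight of $\mathcal B$ for $U$ is at most
\[
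\exp\Big(Ck\Lambda-\inf_{(x_1,\dots,x_k)\in\cS}\sum_{j=1}^kF^{U_j}(x_{j-1},x_j)\Big)+e^{-L^3}.
\]
\end{lemma}

In particular, suppose that $|x_0-x_k|\le L^2$, and that every path from $x_0$ to $B(x_k)$ visits in order some points $x_1,\dots,x_{k-1}$ with a given property. Then there are points with this property such that $\sum_jF^U(x_{j-1},x_j)\le F^U(x_0,x_k)+Ck\Lambda$. We call this \emph{cutting the path}.

\begin{lemma}\label{confine}
Let $t=|u-v|\le L^2$, $\kappa\ge c$ and $\Lambda\le E=o(t)$. Suppose that $F^U(u,v)\le\kappa t+E$, and that $F^U(x,y)\ge\kappa|x-y|-E$ for all $x,y\in B(u,2t)$. If $U'\le U$ within distance $C\sqrt{Et}$ of the segment $[u,v]$, then $F^{U'}(u,v)\le F^U(u,v)+1$.
\end{lemma}

Part (a) of the key estimate gives the upper bound on the exponent. Part (b) is needed only for the point-to-point lower bound.

\begin{proposition}\label{key}
Let $\max(\bar\xi,\xi_\star)<\xi<1$ and $\gep>0$. There is $c_0>0$ such that the following hold with probability tending to one.
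\begin{enumerate}
\item[(a)] For all $H=2^jL^\xi\le2\Lambda^2L$, $j\ge0$, and all $x,x',v\in\cC(H)$ with $|v_1-L|\le1$ and $|x|+|v-x'|=L$,
\[
F^{[H]}(0,x)+F^{[H]}(x',v)\ge F(0,Le_1)-L^{-c_0}H^2/L .
\]
\item[(b)] Let $H=L^\xi$. Every path in $\cC(H)$ joining $\cH_{L/2}$ to $\cH_L$ contains a point $u$ such that, for all $z\in\cC(H)\cap\cH_0$,
\[
F(0,u)\le F^{[H]}(z,u)+L^{2\xi-1+\gep},\qquad F(u,0)\le F^{[H]}(u,z)+L^{2\xi-1+\gep}.
\]
\end{enumerate}
\end{proposition}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(L^{-p})$ for every $p$. We write $X\prec Y$ if, for every $\gep>0$, $X\le L^\gep Y$ w.o.p. A bound stated for all points is meant simultaneously for all points of $B(0,L^5)$; by stationarity any other power of $L$ would do. A bound on $F^U$ for fixed points becomes simultaneous by Lemma \ref{basic}(b) and a union bound over a net.

\section{Concentration inequalities and reflection}\label{srefl}

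We use Wu's inequality \cite[Proposition 3.1]{Wu}. Let $f$ be an integrable function of a Poisson process, and let $D_zf$ be its increment when the point $z$ is added. If almost surely $|D_zf|\le\beta$ and the integral of $(D_zf)^2$ against the intensity is at most $\Sigma^2$, then
\[
\bbP(|f-\bbE f|>s)\le2\exp\Big(-\frac s{2\beta}\log\Big(1+\frac{\beta s}{\Sigma^2}\Big)\Big).
\]

\begin{lemma}\label{conc}
Fix $D$, $t\ge1$, points with $|x-y|\le t$, and an interval $I\subset[1,\infty)$. Let $f=F^D(x,y)$, possibly computed without the traps above some radius. Let $\bar f$ be its average over the traps with radius in $I$. Then
\[
|f-\bar f|\prec\Big(t\int_I(r\wedge t)\,r^{-1-\theta}\dd r\Big)^{1/2}+\sup_{r\in I}r^{-\gamma}(r\wedge t).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(d), adding the trap $B(z,r)$ increases $f$ by at most $r^{-\gamma}m(B(z,r))\le C\Lambda r^{-\gamma}(r\wedge t)$, where $m$ is the current occupation measure. Moreover $\int m(B(z,r))\dd z=Cr^dm(\R^d)\le C\Lambda r^dt$. Apply Wu's inequality conditionally on the other traps.
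\end{proof}

We apply this only to traps that are narrower than the tube. For the wider ones we compare $F$ with its mirror image, so that only the boundary of a trap matters. Set
\[
R(H):=(LH^{1-\theta})^{1/2}+H^{1-\gamma}.
\]

\begin{lemma}\label{reflect}
Assume regime (I). Let $\gep>0$, $1\le H\le\Lambda^6L$ and $H'=\Lambda^3H$. With probability at least $1-L^{-\gep}$,
\[
F^{[H']}(\sigma x,\sigma y)\le F^{[H]}(x,y)+L^{2\gep}R(H)
\]
for all $x,y\in\cC(H)$ and all reflections $\sigma$ in affine hyperplanes such that $|\sigma x-x|,|\sigma y-y|\le10H$.
\end{lemma}

\begin{proof}
Fix $x,y,\sigma$, and let $D=\cC(H)\cap B(x,\Lambda^2(|x-y|+H))$ and $f=F^D(x,y)$. By Lemma \ref{basic}(a,b), $f\le F^{[H]}(x,y)+1$. Every $z\in D$ is within $C\Lambda^2H$ of a point $x+\tau(y-x)$ with $|\tau|\le C\Lambda^2$. As $z\mapsto\sigma z-z$ is affine and $2$-Lipschitz, $|\sigma z-z|\le C\Lambda^2H$ on $D$. Hence $\sigma D\subset\cC(H')$, and
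\[
F^{[H']}(\sigma x,\sigma y)\le F^{\sigma D}(\sigma x,\sigma y)=f(\sigma\go).
\]
It remains to compare $f(\sigma\go)$ with $f(\go)$. Let $\bar f$ be the average of $f$ over the traps of radius at most $H$. In regime (I) we have $\gamma<1$ and $a>-1$, and Lemma \ref{conc} gives $|f-\bar f|\prec R(H)$, both at $\go$ and at $\sigma\go$.

For a trap $\mathsf b$ of radius $r>H$, let $l(\mathsf b)$ be the length of the set
\[
\{t\in[-H,L+H]:\ \operatorname{dist}(te_1,\partial\mathsf b)\le3H'\},
\]
which consists of at most two intervals. A point of $D$ lying in exactly one of $\mathsf b$ and $\sigma\mathsf b$ is within $H'$ of $\partial\mathsf b$. If there is such a point, its first coordinate belongs to this set and $l(\mathsf b)\ge H$. By Lemma \ref{basic}(d), replacing $\mathsf b$ by $\sigma\mathsf b$ therefore changes $\bar f$ by at most $C\Lambda r^{-\gamma}\min(l(\mathsf b),l(\sigma\mathsf b))$, whatever the other traps are.

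Condition on the unordered pairs $\{\mathsf b,\sigma\mathsf b\}$, where $\mathsf b$ runs over the traps of radius larger than $H$. Each trap is then chosen from its pair by an independent fair coin, and only finitely many coins matter since $a>-1$. The variables $\bar f(\go)$ and $\bar f(\sigma\go)$ have the same conditional law. The bounded differences inequality thus gives, w.o.p.,
\[
|\bar f(\go)-\bar f(\sigma\go)|\le\Lambda^2\sqrt S,\qquad S:=\sum_{i:\,r_i>H}r_i^{-2\gamma}\,l(B(\go_i,r_i))^2 .
\]
The variable $S$ does not depend on $x,y,\sigma$. By a union bound over a net of the quadruples $(x,y,\sigma x,\sigma y)$ and Markov's inequality, it is enough to prove that $\bbE S\le\Lambda^CLH^{1-\theta}$.

Consider a trap of radius $r$ whose center $z$ is at distance $b$ from the axis, and put $r'=r+3H'$. Let $l_\infty(b)$ be defined as $l$, but with $t\in\R$. It vanishes for $b>r'$. Otherwise $(t-z_1)^2$ is confined to an interval of length at most $12r'H'$ with right endpoint $r'^2-b^2$, so that
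\[
l_\infty(b)^2\le\frac{Cr'H'^2}{H'+r'-b}.
\]
Since $l\le l_\infty$ and $\int l\dd z_1=(L+2H)l_\infty$, we get
\[
\int l(B(z,r))^2\dd z\le C(L+H)\int_0^{r'}l_\infty(b)^2b^{d-2}\dd b\le\Lambda^CLH^2r^{d-1}\log(2r).
\]
Integration against $r^{-2\gamma}\alpha r^{-\alpha-1}\dd r$ over $r>H$ gives the bound on $\bbE S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in regime (I)]
We have $\xi>3/(3+\theta)\ge1/(1+\gamma)$. Hence $R(H)\le L^{-c}H^2/L$ for all $H\ge L^\xi$. Apply Lemma \ref{reflect}, with a small $\gep$, to the $O(\log L)$ widths $H$ and $\Lambda^3H$ that occur.

For (a), let $r=|x|$. A reflection fixing $0$ sends $x$ to $re_1$ and moves it by at most $2H$. By Lemma \ref{basic}(b) we may assume that $v_1=L$, at the price of changing $|v-x'|$ by at most $1$. The reflection exchanging $v$ and $Le_1$ moves $x'$ by at most $3H$. A second reflection, fixing $Le_1$, sends the image of $x'$ to a point of the axis within distance $1$ of $re_1$, and moves it by at most $8H$. The left side in (a) is therefore at least $F(0,re_1)+F(re_1,Le_1)-L^{-c}H^2/L$. We conclude by Lemma \ref{basic}(c).

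For (b), take $u\in\cH_{L/2}$. The point $z'=u-|u-z|\,u/|u|$ satisfies $|z'|\le CH^2/L$ and is the image of $z$ under a reflection fixing $u$. Lemmas \ref{reflect} and \ref{basic}(b) give both inequalities.
\end{proof}

\section{Fluctuations in a directed model}\label{sdir}

The notation of this section is local, and its constants are absolute. Let $N$ be a large power of two, and let $\LL=2^{-j}\Z^{d-1}$ with $2^j\ge dN$. Let $\zeta$ be a Poisson process on $\R\times\R^{d-1}\times\R_+$ whose intensity is Lebesgue measure times a finite measure. We call the first coordinate time. For $i\in\Z$ and $x,x'\in\LL$, let $\eta_i(x,x')\in[-1,1]$ be random variables with two properties.
\begin{enumerate}
\item[(D1)] The variable $\eta_i(x,x')$ is a function of the points $(t,y,r)$ of $\zeta$ in the tube
\[
i-1<t\le i,\qquad|y-x-(t-i+1)(x'-x)|\le1,
\]
and the family is covariant under translations by $\Z\times\LL$.
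\item[(D2)] For all $z,z'\in\LL$ of norm at most $N^2$, one can couple $\eta_1$ with a copy $\tilde\eta$ of it so that
\[
\Big\|\max_{|x|,|x'|\le N^2}|\eta_1(x+z,x'+z')-\tilde\eta(x,x')|\Big\|_2\le1/N .
\]
\end{enumerate}
The energy of $\pi=(\pi_0,\dots,\pi_n)\in\LL^{n+1}$ is
\[
\mathsf E(\pi):=\sum_{i=1}^n\big(|\pi_i-\pi_{i-1}|^2+\eta_i(\pi_{i-1},\pi_i)\big).
\]
Let $G_n$ be its minimum under the constraint $\pi_0=\pi_n=0$.

\begin{proposition}\label{directed}
There are absolute constants $\chi_\star\in[1/3,1/2)$ and $C_p$ such that $\|G_n-\bbE G_n\|_p\le C_pn^{\chi_\star}$ for all $p\ge2$ and all powers of two $n\le N$.
\end{proposition}

We set $\xi_\star:=(1+\chi_\star)/2$.

\begin{proof}
All lengths below are powers of two. Call $A:\LL^2\to\R\cup\{\infty\}$ admissible at length $n$ if it is finite somewhere, and infinite unless both arguments have norm at most $10(N-n)$. Put
\begin{equation}\label{fA}
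f:=\min_\pi\big[\mathsf E(\pi)+A(\pi_0,\pi_n)\big],\qquad\sv_p(n):=\sup_{A\text{ admissible}}\|f-\bbE f\|_p .
\end{equation}
We break ties by a fixed rule and interpolate paths linearly. Comparison with the rounded chord shows that a minimizer stays within $2n$ of its chord. Hence, conditionally on $\zeta$ outside a time interval of length at most $n/2$, the variable $f$ has the form \eqref{fA} on that interval, with an admissible $A$. Minimizers restrict to minimizers.

We shall choose powers of two $K_1\ll K_2\ll K$, in this order. Define $\chi=\chi_\star$ by $K^{2\chi}=K-\frac12$, and let $M=K^2$. We prove by induction that
\begin{equation}\label{ind}
\sv_2(n)\le Mn^\chi .
\end{equation}
The constants $C$ below do not depend on $K_1,K_2,K$.

First, if \eqref{ind} holds up to some length, then up to that length
\begin{equation}\label{mom}
\sv_p(n)\le C_pMn^\chi .
\end{equation}
Indeed, reveal $k$ consecutive time intervals of length $n/k$ one after the other. The martingale increments have conditional variances at most $\sv_2(n/k)^2$ and $L^p$ norms at most $\sv_p(n/k)$. The Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bu} gives
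\[
\sv_p(n)\le C'_p\big(k^{1/2}\sv_2(n/k)+k^{1/p}\sv_p(n/k)\big).
\]
For $p\ge4$, fix $k$ with $C_p'k^{1/p}\le k^{1/3}/2$. Then \eqref{mom} follows by induction from the trivial bound $\sv_p(n)\le2n$. So it is enough to prove \eqref{ind}.

Assume \eqref{ind} at all lengths smaller than $\bar n$. As $\sv_2(\bar n)\le\bar n$, we may assume that $M\bar n^\chi<\bar n$. Then $\bar n=Kn$ with $n>K$. Put $\Delta=Mn^\chi$ and $w(t)=(Mt^{1+\chi})^{1/2}$. Let $f$ be as in \eqref{fA} at length $\bar n$, with minimizer $\pi$, and let $\pi^1$ be the first coordinate of $\pi$. We identify an integer $z$ with the vector $(z,0,\dots,0)\in\LL$.

Cut time into $K$ blocks of length $n$. We shall find one block $I$ such that $g:=\bbE[f\,|\,\zeta_I]$ satisfies
\begin{equation}\label{goal}
\Var g\le\Delta^2/2,
\end{equation}
where $\zeta_I$ is the restriction of $\zeta$ to $I$. Revealing $I$ first and then the other blocks gives $\Var f\le(K-\frac12)\Delta^2=M^2\bar n^{2\chi}$, which closes the induction.

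\medskip

\emph{Step 1: deviation from the chord.} We claim that on every time interval of length $t\le\bar n$,
\begin{equation}\label{chord}
\big\|\max|\pi^1-\text{chord of }\pi^1|\big\|_8\le Cw(t).
\end{equation}
Consider first a problem \eqref{fA} of length $2t\le\bar n$, with value $f_0$ and minimizer $\pi$, and let $Y=2\pi^1_t-\pi^1_0-\pi^1_{2t}$. If $w(t)\ge t$, then $|Y|\le Cw(t)$ deterministically. Otherwise let $z=\pm\lceil w(t)\rceil$ and $z_i=z(1-|i-t|/t)$. Let $f_z$ be the minimum obtained when the quadratic terms are computed for $(\pi_i-z_i)$ instead of $(\pi_i)$. Using $\pi$ as a competitor,
\[
f_z\le f_0-2zY/t+2z^2/t .
\]
The substitution $\pi_i\to\pi_i+z_i$ and (D2) give $|\bbE f_z-\bbE f_0|\le1$. Given either half of the time interval, $f_0$ and $f_z$ have the form \eqref{fA} on the other half. So their centered $L^8$ norms are at most $2\sv_8(t)$. Using both signs of $z$ and \eqref{mom}, we get $\|Y\|_8\le Cw(t)$. Conditioning and repeated bisection now bound the left side of \eqref{chord} by $C\sum_{j\ge1}2^{j/8}w(2^{-j}t)\le Cw(t)$.

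\medskip

\emph{Step 2: translating a block.} Let $W=K_2\lceil w(n)\rceil$, and let $z$ be an integer with $|z|\le100K_1W$. Let $I$ be a block in the middle half of $[0,\bar n]$. Let $\tau_z$ be the translation of $\zeta$ which turns $\eta_i(x,x')$ into $\eta_i(x+z,x'+z)$. We claim that, for $K$ large,
\begin{equation}\label{transl}
\|g-g\circ\tau_z\|_2\le C(K_1,K_2)K^{-1/4}\Delta .
\end{equation}
Let $z_i$ grow linearly from $0$ to $z$ on the first quarter of $[0,\bar n]$, equal $z$ on the middle half, and return linearly to $0$. Let $\tilde\eta_i$ be the exact translate of $\eta_i$ on the middle half. On the outer quarters let it be the copy given by (D2) for $(z_{i-1},z_i)$, independently for different $i$. The resulting minimum $\tilde f$ satisfies $\bbE[\tilde f\,|\,\zeta_I]=g\circ\tau_z$.

Adding $\pm(z_i)$ to a path preserves its endpoints. It changes the quadratic terms by $(\pm8zY+8z^2)/\bar n$, where now $Y=\pi^1_{\bar n/4}+\pi^1_{3\bar n/4}-\pi^1_0-\pi^1_{\bar n}$. Use each of the two minimizers, so shifted, as a competitor in the other problem. By \eqref{chord} and (D2),
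\[
\|f-\tilde f\|_2\le C(|z|w(\bar n)+z^2)/\bar n+1 .
\]
This gives \eqref{transl}, since $w(n)w(\bar n)/\bar n\le K^{-1/4}\Delta$ and $\Delta\ge K^2$.

\medskip

\emph{Step 3: choice of $I$ and $z$.} Fix a union $\mathcal G$ of $K_2$ consecutive blocks in the middle half, and let $\phi$ be the chord of $\pi^1$ over $\mathcal G$. By \eqref{chord}, $|\pi^1-\phi|\le W$ on $\mathcal G$ except with probability $CK_2^{-1/4}$. Cut every block into $K_1$ equal sub-blocks, and call their endpoints grid times.

Let $\Xi$ be the pair of residues modulo $100K_1^2K_2$ of $\lfloor\pi^1/W\rfloor$ at the two ends of $\mathcal G$. At each grid time $t\in\mathcal G$ there is a function $\psi_t$ such that
\[
\phi(t)\in\psi_t(\Xi)+[0,W)+100K_1W\Z .
\]
The blocks are independent, so their mutual informations with $\Xi$ add up to at most the entropy of $\Xi$. By Pinsker's inequality there is thus a block $I\subset\mathcal G$ for which the expected total variation distance between the law of $\Xi$ given $\zeta_I$ and the law of $\Xi$ is at most
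\[
\epsilon_2:=\big(\log(100K_1^2K_2)/K_2\big)^{1/2}.
\]

For $z\in\{100qW:1\le q\le K_1\}$, let $f',\pi',\phi',\Xi'$ refer to the environment made of $\tau_z\zeta_I$ in $I$ and of an independent copy of $\zeta$ outside $I$. Given $\zeta_I$, the variables $\Xi$ and $\Xi'$ are independent. So their joint law is within $2\epsilon_2$ of the law of two independent copies of $\Xi$. The event $|\phi(t)-\phi'(t)-z|\le6W$ implies
\[
\psi_t(\Xi)-\psi_t(\Xi')-z\in[-7W,7W]+100K_1W\Z .
\]
For two independent copies, the latter events are disjoint as $z$ varies. We can therefore fix $z$ such that the expected number of grid times $t\in I$ with $|\phi(t)-\phi'(t)-z|\le6W$ is at most $2+4K_1\epsilon_2$.

Partition each sub-block $J\subset I$, in time and space, into very small cells. Let $\mathcal B_J$ be the event that some cell of $J$ meets both a tube of $\pi$ and a tube of $\pi'+z$, in the sense of (D1). If the cells are small enough, $\mathcal B_J$ implies that $|\pi^1-\pi'^1-z|\le4$ somewhere in $J$. The set where the affine function $\phi-\phi'-z$ lies in $[-6W,6W]$ is an interval. The number of sub-blocks it meets is at most one plus the number of grid times it contains. Hence, for $K_2$ large,
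\begin{equation}\label{few}
\sum_{J\subset I}\bbP(\mathcal B_J)\le3+4K_1\epsilon_2+CK_1K_2^{-1/4}\le4 .
\end{equation}

\medskip

\emph{Step 4: decorrelation.} Condition on everything except $\zeta_J$, and write $\bbP_J$ and $\Cov_J$ for the conditional law and covariance. Let $p_J=\bbP_J(\mathcal B_J)$. Only finitely many cells are relevant. The event $\{f\le s\}$ is certified by the cells meeting the tubes of $\pi$, and $\{f'\le s'\}$ by those meeting the tubes of $\pi'+z$.

The van den Berg--Kesten--Reimer inequality says that, on a finite product of standard probability spaces, two events are certified by disjoint sets of coordinates with probability at most the product of their probabilities \cite{AGH}. Thus
\[
\bbP_J(f\le s,\,f'\le s')-\bbP_J(f\le s)\,\bbP_J(f'\le s')\le p_J .
\]
Measure $s$ and $s'$ from the conditional means, and let $\sv=\sv_8(n/K_1)\le CK_1^{-1/3}\Delta$. By Markov's inequality the left side is also at most $\sv^8/\max(|s|,|s'|)^8$. Its integral over $(s,s')$ is the covariance, so $\Cov_J(f,f')\le C\sv^2p_J^{3/4}$.

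For functions of $\zeta_I$ put $\mathcal D(g_1,g_2)=\sum_{J\subset I}\bbE\Cov_J(g_1,g_2)$. The two environments are independent outside $I$. Bilinearity, H\"older's inequality and \eqref{few} therefore give
\[
\mathcal D(g,g\circ\tau_z)=\sum_{J\subset I}\bbE\Cov_J(f,f')\le C\sv^2K_1^{1/4}\le CK_1^{-5/12}\Delta^2 .
\]
We know that $\Var g\le\Delta^2$. By the Efron--Stein and Cauchy--Schwarz inequalities,
\[
\Var g\le\mathcal D(g,g)\le\mathcal D(g,g\circ\tau_z)+K_1\Delta\,\|g-g\circ\tau_z\|_2 .
\]
With \eqref{transl}, this proves \eqref{goal} if $K_1$, then $K_2$, then $K$ are chosen large.
\end{proof}

\section{Multiscale analysis}\label{smulti}

\subsection{Scales and good points}

In this section we assume regime (II) or (III). Fix $\max(\bar\xi,\xi_\star)<\xi<1$, put $\chi=2\xi-1>\chi_\star$, and define
\[
\Delta(t):=L^\chi(t/L)^{\chi_\star},\qquad w(t):=\sqrt{t\Delta(t)} .
\]
For $t\le4L$ we have $\Delta(t)\ge t^\chi/4$ and $w(t)\ge t^\xi/2$.

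Let $\delta>0$ be small and let $N\in[L^\delta,2L^\delta)$ be a power of two. For $0\le k\le n$ set
\[
\ell_k:=4LN^{k-n},\qquad s_k:=N^{-36}\ell_k,\qquad\vartheta_k:=w(s_k)/s_k,
\]
where $n$ is the largest integer such that $\Delta(\ell_0)\le N^{-100}\ell_0$. Then $\Delta(\ell_0)\ge N^{-101}\ell_0$ and $\ell_0\ge L^{\chi-\chi_\star}$, and $n\ge1$ stays bounded as $L\to\infty$. Also $\vartheta_k\le N^{-38}$ and $\vartheta_k\le N^{-1/4}\vartheta_{k-1}$. The lower bound on $\ell_0$ does not involve $\delta$. We take $\delta$ so small that, below, every power $\ell_0^c$ with $c>0$ independent of $\delta$ dominates the fixed powers of $N$ it is compared with.

For a unit vector $e$ define the cylinders
\[
\sQ(t,e):=\{x:\ |x\cdot e|\le t,\ |x-(x\cdot e)e|\le w(t)\},\qquad\sQ_k(e):=\sQ(s_k,e).
\]
Let $F_k\le F$ be defined as $F$, using only the traps of radius at most $\rho_k$, where
\[
\rho_k:=\begin{cases}w(s_k)/N&\text{in regime (II)},\\ N^4\max\big(w(\ell_k),\ell_k^{1/(1+a)}\big)&\text{in regime (III) with }a>0,\\ \infty&\text{in regime (III) with }a\le0.\end{cases}
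\]
Traps with radius in $(\rho_{k-1},\rho_k]$ have \emph{level} $k$. For $k\ge1$,
\begin{equation}\label{sparse}
\bbE\,\#\{\text{traps of radius}>\rho_{k-1}\text{ meeting }2N\sQ(\ell_k,e)\}\le1/N .
\end{equation}
Indeed, if $a>0$ the left side is at most $C(1+Nw(\ell_k)/\rho_{k-1})^{d-1}(N\ell_k\rho_{k-1}^{-1-a}+\rho_{k-1}^{-a})$, and in regime (II) we have $\xi(1+a)>1$.

In regime (III) we also have
\begin{equation}\label{weak}
\big(\ell_kw(\ell_k)^{1-\theta}\big)^{1/2}+\sup_{1\le r\le\rho_k}r^{-\gamma}(r\wedge2\ell_k)\le\Delta(s_k).
\end{equation}
This follows from $\xi>3/(3+\theta)\ge1/(1+\gamma)$ and from
\[
\frac{1-\gamma}{1+\max(a,0)}\le\frac{3-\theta}{3+\theta}=2\bar\xi-1<\chi .
\]
For $a>0$ the first inequality is equivalent to $(\theta-1)(\gamma-a)\ge0$. For $a\le0$ it follows from $\gamma\ge\theta/2$ and $\theta>1$.

In regime (II), a point $u$ is \emph{$(k,e)$-good} if, for every $1\le j\le k$, no trap of level $j$ has its center in $u+\sQ_j(e)$. In regime (III) all points are declared good. By \eqref{sparse}, a fixed point is $(k,e)$-good with probability tending to one.

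\begin{lemma}\label{goodpts}
W.o.p., for all $k,x,e$:
\begin{enumerate}
\item[(a)] if $k\ge1$, at most $\Lambda$ traps of radius larger than $\rho_{k-1}$ meet $x+N\sQ(\ell_k,e)$;
\item[(b)] every path from $x$ to the boundary of $x+\Lambda^2\sQ_k(e)$ visits a $(k,e)$-good point before leaving this set.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{sparse}, the Poisson tail and a union bound over a net of cylinders. We prove (b) by induction on $k$, the case $k=0$ being trivial. Measure distances in the norm with unit ball $\sQ_k(e)$. Along the path, the distance to $x$ takes every value in $[0,\Lambda^2]$. At most $\Lambda$ centers of level $k$ are relevant, and each excludes an interval of length $4$ of these values. So the path visits a point $z$ within $\Lambda^2-2$ of $x$ and at distance more than $2$ from all these centers. Now apply the induction hypothesis from $z$, noting that $\Lambda^2\sQ_{k-1}(e)\subset\sQ_k(e)$.
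\end{proof}

Write $e_{uv}=(v-u)/|v-u|$. We say that $\bH(k,\ell,\vartheta)$ holds if there is a deterministic $\kappa=\kappa(L)$ such that, with $t=|u-v|$,
\begin{align}
\kappa t-F_k(u,v)&\prec\Delta(t\vee s_k)&&\text{for all $u,v$ with }t\le\ell,\label{H1}\\
F_k(u,v)-\kappa t&\prec\Delta(t)&&\text{for all $u,v$ with }s_k\le t\le\ell\text{ that are both}\label{H2}\\
&&&\text{$(k,e)$-good for some $e$ with }|e-e_{uv}|\le\vartheta.\notag
\end{align}
For $\ell\ge\ell_k$, Lemma \ref{basic} then gives $c\le\kappa\le C\Lambda$. Cutting the path each time it has moved by $\ell$ gives
\begin{equation}\label{H3}
\kappa t-F_k(u,v)\prec\Delta(\ell)\,t/\ell\qquad\text{for }\ell\le t\le L^2 .
\end{equation}
The next three lemmas prove $\bH(n,4L,\vartheta_n)$ in a bounded number of steps.

\subsection{The first scale and the addition of traps}

\begin{lemma}\label{start}
$\bH(0,\ell_0,\vartheta_0)$ holds.
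\end{lemma}

\begin{proof}
Let $g(t)=\bbE F_0(0,te_1)$ and $E=\ell_0^{1-\min(\gamma,\theta/2,1/2)}$, so that $E\le\Delta(s_0)$. By Lemma \ref{conc} and isotropy, $|F_0(u,v)-g(|u-v|)|\prec E$ for all $u,v$ at distance at most $\ell_0$. Lemma \ref{basic}(c) and cutting at spheres give $|g(t+t')-g(t)-g(t')|\prec E$ for $t+t'\le\ell_0$.

Let $\kappa=g(\ell_0)/\ell_0$ and $\phi(t)=g(t)-\kappa t$. Up to errors $\prec E$, we have $2\phi(t)=\phi(2t)$ for $t\le\ell_0/2$, and $\phi(t)=-\phi(\ell_0-t)$. Hence $\sup_{[0,\ell_0]}|\phi|\prec E$.
\end{proof}

\begin{lemma}\label{add}
For $1\le k\le n$, $\bH(k-1,\ell_k,\vartheta_{k-1}/2)$ implies $\bH(k,\ell_k,\vartheta_k)$.
\end{lemma}

\begin{proof}
We keep the same $\kappa$, so that \eqref{H1} follows from $F_k\ge F_{k-1}$. Let $u,v,e,t$ be as in \eqref{H2}. Let $\mathcal T$ be the set of centers of the level $k$ traps meeting $u+N\sQ(\ell_k,e_{uv})$. It has at most $\Lambda$ elements.

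In regime (III), adding these traps increases $F_{k-1}(u,v)$ by at most $C\Lambda^2\Delta(s_k)$, by Lemma \ref{basic}(d) and \eqref{weak}. By Lemma \ref{confine}, adding all the other traps of level $k$ increases it by at most $1$.

In regime (II) we go around the traps. Write $s=s_k$ and $b=w(s)$, and choose coordinates with $u=0$ and $v=te_1$. Since $\frac14\sQ_k(e_1)\subset\sQ_k(e)$, the set $\mathcal T$ avoids $u+\frac14\sQ_k(e_1)$ and $v+\frac14\sQ_k(e_1)$. Choose $y\in[0,b/8]$ at distance at least $b/\Lambda^2$ from the second coordinates of all points of $\mathcal T$. The polygonal line with vertices
\[
u,\qquad\tfrac s8e_1+ye_2,\qquad(t-\tfrac s8)e_1+ye_2,\qquad v
\]
stays at distance at least $b/\Lambda^2$ from $\mathcal T$. Its length is at most $t+C\Delta(s)$, and its directions are within $2\vartheta_k$ of $e$.

Let $s'=N^{-1/2}s$. Bisect its sides repeatedly, cutting a piece whenever its length exceeds both $2s'$ and its distance to $\mathcal T$. In each generation a point of $\mathcal T$ causes a bounded number of cuts. We thus end with at most $C\Lambda^2$ pieces, all of length at least $s'$.

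By Lemma \ref{goodpts}(b), we can move each inner vertex orthogonally to $e$, by at most $\Lambda^2w(s_{k-1})$, to a $(k-1,e)$-good point. This changes the direction of a piece by at most $C\Lambda^2N^{-1/2}\vartheta_{k-1}$, and its length by at most $C\Lambda^2\Delta(s_{k-1})$. The hypothesis therefore applies to every new piece. For a piece of length $l$ it gives $F_{k-1}-\kappa l\prec\Delta(l)$.

For small $\gep$, no trap of level $k$ comes within $L^\gep w(l)$ of the new piece. Indeed, $L^\gep w(l)+\Lambda^2w(s_{k-1})+\rho_k$ is $o(b/\Lambda^2)$ if the original piece has length at most $2s'$. Otherwise it is $o(l)$, and the original piece is farther from $\mathcal T$ than its own length. By Lemma \ref{confine}, $F_k\le F_{k-1}+1$ for each piece. Summing with Lemma \ref{basic}(c) gives \eqref{H2}.
\end{proof}

\subsection{Increasing the length}

\begin{lemma}\label{grow}
For $0\le k<n$, $\bH(k,\ell_k,\vartheta_k)$ implies $\bH(k,\ell_{k+1},\vartheta_k/2)$.
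\end{lemma}

\begin{proof}
We drop the index $k$ from $\ell$, $s$, $\vartheta$ and $\sQ_k(e)$, and say $e$-good for $(k,e)$-good. Put $b=w(s)=\vartheta s$, $\Delta=\Delta(\ell)$ and $\Delta'=N^{-3}\Delta$. Since $1/3\le\chi_\star\le1/2$,
\begin{gather*}
N^{-18}\Delta\le\Delta(s)=\vartheta b\le N^{-12}\Delta,\qquad N^{-27}w(\ell)\le b\le N^{-24}w(\ell),\\
N^{50}\Delta\le w(\ell)\le N^{-50}\ell,\qquad\vartheta\ge N^9w(\ell)/\ell .
\end{gather*}
Let $\cE(u,v)=F_k(u,v)-\kappa|u-v|$. Call $(u,v)$ a \emph{good pair with direction $e$} if both points are $e$-good and $|e-e_{uv}|\le2\vartheta/3$. Then
\begin{equation}\label{rough}
\cE(u,v)\prec\Delta\,|u-v|/\ell\qquad\text{for good pairs with }\ell/2\le|u-v|\le2N\ell .
\end{equation}
To see this, cut $[u,v]$ into pieces with lengths in $[\ell/4,\ell/2]$. Move the inner vertices orthogonally to $e$, by at most $\Lambda^2b$, to $e$-good points. Lengths change by $O(\Lambda^2\Delta(s))$ and directions by $o(\vartheta)$, so \eqref{H2} applies to each piece. All the estimates below hold w.o.p.

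\medskip

\emph{Step 1: moving the endpoints.} Let $(u,v)$ be a good pair with direction $e$ and $\ell/2\le|u-v|\le2N\ell$. We claim that
\begin{equation}\label{move}
\cE(u,v)\le\cE(u',v')+\Delta'\qquad\text{whenever }u'-u,\ v'-v\in N^2\sQ(e).
\end{equation}
By \eqref{rough} we may assume that $\cE(u',v')\le N^2\Delta$. Let $s''=N^{24}s$. By Lemma \ref{goodpts}(b), every path from $u'$ to $B(v')$ visits in order two $e$-good points $x,y$ with $|x-u'|,|y-v'|\in[s'',2s'']$. Cutting the path gives such points with
\begin{equation}\label{three}
F_k(u',x)+F_k(x,y)+F_k(y,v')\le F_k(u',v')+C\Lambda .
\end{equation}
By \eqref{H1} and \eqref{H3}, $|u'-x|+|x-y|+|y-v'|\le|u'-v'|+CN^2\Delta$. Hence
\[
|e_{u'x}-e_{u'v'}|^2+|e_{yv'}-e_{u'v'}|^2\le CN^2\Delta/s''\le CN^{-4}\vartheta^2 .
\]
Moving $u'$ to $u$ and $v'$ to $v$ changes these three directions by $O(N^2b/s'')=o(\vartheta)$. So they all remain within $\vartheta$ of $e$, and \eqref{H2} applies to $(u,x)$ and $(y,v)$. Together with \eqref{H1} it gives
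\[
\cE(u,x)-\cE(u',x)+\cE(y,v)-\cE(y,v')\prec\Delta(s'')\le N^{-4}\Delta .
\]
A unit vector $e'$ within $\vartheta$ of $e$ satisfies $|(e'-e)\cdot z|\le2N^2\Delta(s)$ for $z\in N^2\sQ(e)$. Differentiating the distances along $[u',u]$ and $[v',v]$, we get
\[
|u-x|-|u'-x|+|y-v|-|y-v'|=|u-v|-|u'-v'|+O(N^2\Delta(s)).
\]
Now \eqref{move} follows from \eqref{three} and Lemma \ref{basic}(c).

\medskip

\emph{Step 2: a regularized cost.} With $e=e_{uv}$, define
\[
\hE(u,v):=\inf\big\{\cE(u',v'):\ u'\in u+2Nse+N\sQ(e),\ v'\in v-2Nse+N\sQ(e)\big\}.
\]
This is covariant under isometries, and each of the two cylinders contains an $e$-good point. Let $0.9\,\ell\le|u-v|\le1.1N\ell$ and $u'-u,\,v'-v\in10N\sQ(e_{uv})$. Then \eqref{move} gives
\begin{equation}\label{reg}
\cE(u',v')\ge\hE(u,v)-\Delta',\qquad\text{and}\qquad\cE(u',v')\le\hE(u,v)+\Delta'\ \text{ if $(u',v')$ is a good pair.}
\end{equation}
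By the first inequality, within this range of distances,
\begin{equation}\label{stable}
\hE(u,v)\text{ changes by at most $\Delta'$ when $u$ and $v$ are moved by at most $b$.}
\end{equation}
By \eqref{H1}, \eqref{H3} and \eqref{rough}, $|\hE(u,v)|\prec\Delta$ if in addition $|u-v|\le2\ell$.

\medskip

\emph{Step 3: the directed model.} Fix $\gep>0$ much smaller than $\delta$, and set
\[
\Delta_*=L^\gep\Delta,\qquad w_*=\sqrt{2\ell\Delta_*/\kappa},\qquad\LL=N^{-30}\Z^{d-1},\qquad p_i(x)=(i\ell,w_*x).
\]
Let $\zeta$ consist of the traps of radius at most $w(\ell)$, with the first coordinate of the center divided by $\ell$ and the others by $w_*$. To define $\eta_i(x,x')$, take the conditional expectation of $\hE(p_{i-1}(x),p_i(x'))/\Delta_*$ given the points of $\zeta$ in the tube of (D1), and truncate it to $[-1,1]$. Then (D1) holds. We claim that
\begin{equation}\label{local}
|\Delta_*\eta_i(x,x')-\hE(p_{i-1}(x),p_i(x'))|\le\Delta'\qquad\text{for }1\le i\le N,\ |x|,|x'|\le2N^2 .
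\end{equation}

First resample the traps of radius larger than $w(\ell)$. In regime (II) this has no effect on $F_k$. In regime (III) it changes $\hE$ by $\prec\Delta(s)$, by Lemma \ref{conc} and \eqref{weak}.

Next resample the points of $\zeta$ outside the tube. Let $(u',v')$ be nearly optimal in the definition of $\hE$, so that $\cE(u',v')\prec\Delta$. The segment $[u',v']$ lies within $Nb$ of the axis of the tube, and at distance at least $Ns/2\ge w_*$ from its ends. As $w_*\ge L^{\gep/3}w(\ell)$, the potential does not change within $L^{\gep/4}w(\ell)$ of this segment. By Lemma \ref{confine}, $\hE$ increases by at most $2$, and by symmetry it changes by at most $2$.

Since $\hE$ is deterministically bounded by a power of $L$, these two facts show that it is w.o.p.\ within $\Delta'$ of its conditional expectation. The truncation is inactive because $|\hE|\prec\Delta$. This proves \eqref{local}.

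To check (D2), rotate $e_1$ to the direction of $(\ell,w_*(z'-z))$, in the plane of these two vectors, and then translate by $(0,w_*z)$. Call this isometry $\mathcal R$. For $|x|,|x'|\le N^2$, it maps $p_0(x)$ and $p_1(x')$ to within $CN^4w_*^2/\ell\le b$ of $p_0(x+z)$ and $p_1(x'+z')$. Let $\tilde\eta$ be $\eta_1$ computed in the environment $\mathcal R^{-1}\go$. By \eqref{stable} and \eqref{local}, the maximum in (D2) is w.o.p.\ at most $3N^{-3}$, and it is always at most $2$. So (D2) holds.

\medskip

\emph{Step 4: fluctuations.} Let $q\le N$ be a power of two. We claim that
\begin{equation}\label{compare}
|\hE(0,q\ell e_1)-\Delta_*G_q|\le\Delta .
\end{equation}
Suppose that $|\pi_i|\le N^2$ and that $y_i\in\cH_{i\ell}$ is within $\Lambda^2b$ of $p_i(\pi_i)$. Then $|e_{y_{i-1}y_i}-e_1|=o(\vartheta)$, and Taylor's formula gives
\[
\kappa|y_i-y_{i-1}|=\kappa\ell+\Delta_*|\pi_i-\pi_{i-1}|^2+O(\Delta').
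\]
By \eqref{reg} and \eqref{local},
\begin{equation}\label{sum}
\sum_{i=1}^qF_k(y_{i-1},y_i)\ge\kappa q\ell+\Delta_*\mathsf E(\pi)-CN\Delta' .
\end{equation}
If all the $y_i$ are $e_1$-good, the reverse inequality holds with $+CN\Delta'$. Fix $e_1$-good points $y_0,y_q$ as above for $\pi_0=\pi_q=0$. By \eqref{reg},
\[
F_k(y_0,y_q)=\kappa q\ell+\hE(0,q\ell e_1)+O(\Delta').
\]
Take for $\pi$ the minimizer for $G_q$, and choose good points $y_i$. Lemma \ref{basic}(c) then gives one half of \eqref{compare}.

For the other half, cut the path from $y_0$ to $B(y_q)$ at the hyperplanes $\cH_{i\ell}$, $0<i<q$. By Lemma \ref{basic}(a), the resulting points $y_i$ are within the range of \eqref{H3}. By \eqref{H3} and \eqref{rough}, $\sum|y_i-y_{i-1}|\le q\ell+N^{3/2}\Delta$. So they lie within $CN^{5/4}w(\ell)\le N^2w_*/2$ of the axis. Round them to the lattice, which moves them by less than $b$, and apply \eqref{sum}. This proves \eqref{compare}.

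Let $g(q)=\bbE\hE(0,q\ell e_1)$. Proposition \ref{directed} holds for every $p$, and $\gep$ is arbitrary. Using isotropy, \eqref{stable} and a union bound, we obtain
\begin{equation}\label{fluct}
|\hE(u,v)-g(q)|\prec\Delta q^{\chi_\star}=\Delta(q\ell)\qquad\text{for all $u,v$ with }|u-v|=q\ell .
\end{equation}

\medskip

\emph{Step 5: the mean.} Let $q\le N/2$. With probability tending to one, $0$, $q\ell e_1$ and $2q\ell e_1$ are $e_1$-good. On this event, \eqref{reg}, \eqref{fluct} and Lemma \ref{basic}(c) give $g(2q)-2g(q)\prec\Delta(q\ell)$. Cutting the path from $0$ to $B(2q\ell e_1)$ at two successive spheres, of radii $q\ell$ and $q\ell-1$, gives $2g(q)-g(2q)\prec\Delta(q\ell)$ in the same way. Put $\kappa'=\kappa+g(N)/(N\ell)$. Summing a geometric series,
\[
|g(q)-(\kappa'-\kappa)q\ell|\prec\Delta(q\ell).
\]
For $q=1$ this gives $|\kappa'-\kappa|\prec\Delta/\ell$. So \eqref{H1} and \eqref{H2} remain true with $\kappa'$ for $t\le\ell$.

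For $\ell\le t\le N\ell$, write $t$ as a sum of at most $C\Lambda$ lengths $q\ell$, with $q$ a power of two, and of one length in $[\ell/2,3\ell/2]$. Cutting the path at successive spheres with these radii proves \eqref{H1}, by \eqref{reg} and \eqref{fluct}. For \eqref{H2}, subdivide $[u,v]$ in the same way and move the inner vertices to good points, as in the proof of \eqref{rough}. Since $|e-e_{uv}|\le\vartheta/2$, consecutive vertices form good pairs. We conclude by \eqref{rough}, \eqref{reg} and \eqref{fluct}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in regimes (II) and (III)]
Lemmas \ref{start}, \ref{grow} and \ref{add} give $\bH(n,4L,\vartheta_n)$. Since $F^{[H]}\ge F\ge F_n$, we have w.o.p.
\begin{equation}\label{lowfin}
F^{[H]}(u,v)\ge\kappa|u-v|-L^{\chi+\gep}\qquad\text{for all $H$ and all }|u-v|\le4L .
\end{equation}
With probability tending to one, $0$ and $Le_1$ are $(n,e_1)$-good and, by \eqref{sparse}, no trap of radius larger than $\rho_n$ meets $N\sQ(4L,e_1)$. Every $u\in\cC(L^\xi)$ with $u_1\ge L/2$ satisfies $|e_{0u}-e_1|\le\vartheta_n$. If $u$ is also $(n,e_1)$-good, \eqref{H2} and Lemma \ref{confine} give
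\begin{equation}\label{upfin}
F(0,u),\ F(u,0)\le\kappa|u|+L^{\chi+\gep}.
\end{equation}

Part (a) follows from \eqref{lowfin} and from \eqref{upfin} with $u=Le_1$, both used for an exponent slightly smaller than $\xi$ and a small $\gep$. For (b), Lemma \ref{goodpts}(b) provides a good point $u$ on the path near $\cH_{3L/4}$. Since $\big||u|-|u-z|\big|\le CL^{2\xi-1}$, the claim follows from \eqref{lowfin} and \eqref{upfin} with $\gep/2$.
\end{proof}

\section{From the key estimate to the volume exponent}\label{svol}

\subsection{Proof of Theorem \ref{main}}

We may assume that $\xi<1$, that $V\le\Lambda$ on $B(0,L^2)$, and that Proposition \ref{key}(a) holds. The point-to-plane partition function is at least the point-to-point one for the target $B((L+1)e_1)$. So by Lemma \ref{basic}, in both models,
\[
Z_L^\go\ge e^{-F(0,Le_1)-C\Lambda}\ge e^{-C\Lambda L}.
\]
By Lemma \ref{basic}(a), the trajectories leaving $\cC(\Lambda^2L)$ are negligible.

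Let $H=2^jL^\xi\le2\Lambda^2L$ with $j\ge1$. Consider a trajectory that stays in $\cC(H)$ but visits a point $p\in\partial\cC(H/2)$, and let $v$ be its final point. Then $|v_1-L|\le1$, and Pythagoras' theorem gives
\[
|p|+|v-p|\ge L+c\min(H,H^2/L)\ge L+l,\qquad l:=cH^2/(\Lambda^2L).
\]
Before $p$, the trajectory visits a point $x$ with $|x|=\min(|p|,L)$. After $p$, it visits a point $x'$ with $|v-x'|=L-|x|$. These satisfy $|x-p|+|p-x'|\ge l$. Apply Lemma \ref{cut} to $(x,p,x',v)$, with Lemma \ref{basic}(a) for the two middle pieces and Proposition \ref{key}(a) for the outer ones. The trajectories considered have $\mu_L^\go$-probability at most
\[
\exp\big(-cl+L^{-c_0}H^2/L+C\Lambda\big)+e^{-L^2}\le\exp\big(-cL^{2\xi-1}/\Lambda^2\big).
\]
Summing over the $O(\log L)$ values of $H$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{exact}}\label{slow}

By Theorem \ref{main} and \cite[Theorem 2.1]{L1}, it remains to prove that $\xi_0\ge\bar\xi$ for the point-to-point model. Let $1/2<\xi<\bar\xi$, $h=L^\xi$ and $y=Le_1$. For $j\in\Z$ let $z_j=20jhe_2$. Let $e^{-X_j}$ be the weight, for $V$, of the trajectories from $z_j$ to $B(y+z_j)$ that stay in $z_j+\cC(2h)$. Put
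\[
\Gamma:=(Lh^{1-\theta})^{1/2}\Lambda^{-3}.
\]
Since $1/\xi>1/\bar\xi$ and $3/\bar\xi\ge3+\theta$, we have $\Gamma\ge h^{2-1/\bar\xi+c}$ for some $c>0$.

\medskip

\emph{Step 1: joining a translated tube to the endpoints.} For each fixed $j$, with probability tending to one,
\begin{equation}\label{join}
-\log Z_L^\go\le X_j+\Gamma/2 .
\end{equation}
To see this, apply Proposition \ref{key}(b) at the length $L'=h^{1/\bar\xi}=o(L)$, keeping $\Lambda=\log L$, with an exponent $\xi'$ slightly larger than $\bar\xi$. This is where we use $\bar\xi\ge\xi_\star$. The tube there has width $H=L'^{\,\xi'}\gg h$, and the error $L'^{\,2\xi'-1+\gep}$ is $o(\Gamma)$ for suitable $\xi'$ and $\gep$. Apply also its mirror image under $x_1\mapsto L-x_1$.

A trajectory counted in $X_j$ stays in the first tube until it hits $\cH_{L'}$, and in the second one after its last visit to $\cH_{L-L'}$. On these two parts it visits points $u$ and $u'$ as in Proposition \ref{key}(b). By Lemma \ref{cut}, for some such points,
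\[
X_j\ge F(0,u)+F(u,u')+F(u',y)-o(\Gamma)\ge F(0,y)-o(\Gamma).
\]
Finally $-\log Z_L^\go\le F(0,y)+1$ when $V\le\Lambda$ on $B(0,L^2)$.

\medskip

\emph{Step 2: adding traps.} For $1\le i\le L/(40h)$, let $S_i$ be the set of possible traps with center in $B(20ihe_1,h)$ and radius in $[4h,5h]$. The total intensity $M$ of these sets is of order $Lh^{-1-a}$, which is a positive power of $L$. Obtain $\tilde\go$ from $\go$ by adding an independent Poisson process on $\bigcup S_i$, with $M^{-1/2}\Lambda^{-1}$ times the original intensity. The density of the law of $\tilde\go$ with respect to $\bbP$ has second moment $\exp(\Lambda^{-2})$. So the total variation distance between the two laws tends to zero.

Let $n_i$ be the number of traps added in $S_i$. With probability tending to one, $\sum n_i\ge\sqrt M/(2\Lambda)$ and $V^{\tilde\go}\le\Lambda$ on $B(0,L^2)$. We claim that then
\begin{equation}\label{gain}
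Z_L^{\tilde\go}\,\mu_L^{\tilde\go}(\cA_L^\xi)\le e^{-X_0(\go)-\Gamma}.
\end{equation}
Let $\phi(x)$ be the weight, for $V^\go$, of the trajectories from $x$ to $B(y)$ that stay in $\cC(2h)$. Take $x\in\cC(h)\cap\cH_{20ih}$ with $n_i\ge1$, and let $\tau$ be the exit time from $B(x,h/2)$. On this ball $V^{\tilde\go}-V^\go\ge k_i:=n_i(5h)^{-\gamma}$, and $\phi\le e^{C\Lambda h}\phi(x)$ by \eqref{harnack} below.

Let $t_0=c_1h/\Lambda$. If $c_1$ is small, then $e^{C\Lambda h}\,\bP_x(\tau<t_0)\le e^{-h}$. Distinguishing the cases $\tau\ge t_0$ and $\tau<t_0$,
\[
\bE_x\Big[e^{-\int_0^\tau(\lambda+V^{\tilde\go}(B_t))\dd t}\phi(B_\tau)\Big]\le(e^{-k_it_0}+e^{-h})\phi(x)\le e^{-k_it_0/2}\phi(x).
\]
The last inequality uses $(5h)^{-\gamma}\le k_i\le\Lambda$. Apply this at the successive hitting times of the hyperplanes $\cH_{20ih}$, and use $V^{\tilde\go}\ge V^\go$ in between. As $\phi(0)=e^{-X_0(\go)}$ and $\sum k_it_0/2\ge\Gamma$, we obtain \eqref{gain}.

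\medskip

\emph{Step 3: conclusion.} Fix an integer $K$. For $0\le i\le K$, consider the event that $X_i<X_j$ for all $j\ne i$ with $|j-i|\le K$. These events are disjoint, and by stationarity they have the same probability. So with probability at least $1-1/(K+1)$ there is $j$ with $0<|j|\le K$ and $X_j(\go)\le X_0(\go)$.

The added traps do not meet the tube of index $j$, so $X_j(\tilde\go)=X_j(\go)$. By the total variation bound, \eqref{join} holds for $\tilde\go$ and all $|j|\le K$ with probability tending to one. With \eqref{gain} this gives $\mu_L^{\tilde\go}(\cA_L^\xi)\le e^{-\Gamma/2}$. Using the total variation bound again,
\[
\limsup_{L\to\infty}\bbE\big[\mu_L^\go(\cA_L^\xi)\big]\le\frac1{K+1},
\]
and $K$ is arbitrary.\qed

\appendix
\section{Technical estimates}

\begin{proof}[Proof of Lemma \ref{basic}]
The supremum of $V$ on a unit ball centered at $z$ is at most $\sum_ir_i^{-\gamma}\ind_{\{|\go_i-z|\le r_i+1\}}$. This variable has exponential moments of all orders, because $\alpha+\gamma>d$. A union bound gives the first assertion. Part (a) follows from $U\ge0$ and from the Laplace transform of one-dimensional hitting times.

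Let $\phi(x)=e^{-F^U(x,y)}$. For every stopping time $\tau$, the first visit to $B(y)$ after $\tau$ is not earlier than $T_{B(y)}$. Hence
\begin{equation}\label{super}
\phi(x)\ge\bE_x\Big[e^{-\int_0^\tau(\lambda+U(B_t))\dd t}\phi(B_\tau);\ \tau<\infty\Big],
\end{equation}
with equality if $\tau\le T_{B(y)}$. Next,
\begin{equation}\label{harnack}
\phi(x)\ge e^{-C\Lambda}\phi(x')\qquad\text{for }|x-x'|\le1 .
\end{equation}
If $|x-y|\le4$, this holds because $B(y)$ is hit before time $1$ with probability at least $c$. Otherwise let $\tau$ be the exit time from $B(x,2)$. Under $\bP_x$ it is independent of $B_\tau$. By Jensen's inequality and the bounds on the Poisson kernel,
\[
\phi(x)\ge e^{-C\Lambda}\bE_x[\phi(B_\tau)]\ge e^{-C\Lambda}\bE_{x'}[\phi(B_\tau)]\ge e^{-C\Lambda}\phi(x').
\]
The same proof applies to trajectories restricted to a domain containing $B(x,3)$. Iterating \eqref{harnack} gives (b) in the first variable. Then \eqref{super} gives (c), and (c) gives (b) in the second variable.

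The first part of (d) is Jensen's inequality. Under the normalized weight, $T_{B(y)}>t$ has probability at most $e^{-\lambda t}/\phi(x)$. This gives $m^U_{x,y}(\R^d)\le C\Lambda(1+|x-y|)$. For closed bounded $A$, use the strong Markov property at $T_A$ and at the moment when the time spent in $A$ reaches $t$. It shows that this time exceeds $t$ with probability at most $e^{-\lambda t}\sup_A\phi/\inf_A\phi$. By (b), $m^U_{x,y}(A)\le C\Lambda(1+\diam A)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cut}]
Let $\tau_0=0$, and let $\tau_{i+1}$ be the exit time from $B(B_{\tau_i},1)$ after $\tau_i$. Since $\bE[e^{-\lambda\tau_i}]=e^{-ci}$, the trajectories with $T\ge\tau_{\lfloor L^4\rfloor}$ have weight at most $e^{-L^3}$. For the others, define $i_j\le L^4$ by $\tau_{i_j}\le t_j<\tau_{i_j+1}$.

Choose one element of $\cS$ in each product of unit lattice cubes that meets $\cS\cap B(x_0,L^4)^k$. There are at most $L^{Ck}$ choices for the indices $(i_j)$ and for the chosen element $(x_j)$ in the product of cubes containing $(B_{t_j})$. Fix one such choice. Keep only the killing on the intervals $[\tau_{i_{j-1}+1},\tau_{i_j}]$, and replace $U$ by $U_j$ there. The $j$-th interval starts within distance $C$ of $x_{j-1}$ and ends within distance $C$ of $x_j$.

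By the strong Markov property, \eqref{super} and Lemma \ref{basic}(b), it contributes a factor at most $\exp(C\Lambda-F^{U_j}(x_{j-1},x_j))$. If the interval is empty, then $|x_j-x_{j-1}|\le C$ and this bound is at least $1$. Summing over the choices proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{confine}]
Consider the ellipsoid $\{z:|z-u|+|z-v|\le t+C'E\}$. It lies in $B(u,2t)$, and within distance $C\sqrt{Et}$ of $[u,v]$. By Lemma \ref{cut}, the trajectories that leave it have weight, for $U$, at most
\[
\exp(-\kappa t-\kappa C'E+2E+C\Lambda)+e^{-L^3}.
\]
For $C'$ large this is at most $\frac12e^{-F^U(u,v)}$. The other trajectories have at least as much weight for $U'$ as for $U$.
\end{proof}

\end{document}
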